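\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\N}{\textup{N}}

\title{Short Proofs for Pseudo-Planar Binomials\\ and Related Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudo-planar functions are the characteristic two counterpart of planar functions. Hu, Li, Zhang, Feng and Ge proved that each such function on $\F_{2^n}$, $n\ge3$, gives a $5$-class association scheme on a Galois ring, and they computed its eigenmatrices. We give a short proof of this theorem. It rests on one observation: the set of sums of two distinct elements of the associated relative difference set is symmetric for even $n$ and skew for odd $n$. We also give short proofs for their three classes of pseudo-planar binomials. The two classes with coefficients in $\F_2$ follow from a single product identity.
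\end{abstract}

\section{Introduction}

A function $f$ on a finite field of odd order is \emph{planar} if all the maps $x\mapsto f(x+\epsilon)-f(x)$ with $\epsilon\ne0$ are bijective. Dembowski and Ostrom~\cite{DO} used these functions to build projective planes. The definition cannot be met in characteristic two, and Zhou~\cite{Z} found a substitute that still produces planes. In the terminology of Abdukhalikov~\cite{A}, a function $f:\F_{2^n}\to\F_{2^n}$ is \emph{pseudo-planar} if
$$x\mapsto f(x+\epsilon)+f(x)+\epsilon x$$
is bijective for every $\epsilon\ne0$. Such a function corresponds to a relative difference set $D_f$ in the Galois ring $GR(4,n)$; see~\cite{SZ}.

Hu, Li, Zhang, Feng and Ge~\cite[Theorem 4.4]{HLZFG} showed that $D_f$ always generates an association scheme, with five classes when $n\ge3$ and with eigenmatrices independent of $f$. The case $f=0$ had been studied by Liebler and Mena~\cite{LM} and by Bonnecaze and Duursma~\cite{BD}, and related symmetric schemes appear in~\cite{ABS,LMO}. The work in~\cite{HLZFG} lies in decomposing $D_f^2$ in the group ring. This is done by computing the coefficient of the identity in one fourfold and two threefold products, with the help of relations between the frequencies of the character values. We know of no later proof.

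Our main purpose is to prove this theorem without any of those computations. The square of a Gaussian integer of norm $2^n$ is real for even $n$ and purely imaginary for odd $n$. This says that the set of sums of two distinct elements of $D_f$ is symmetric or skew, and the decomposition of $D_f^2$ follows at once. A dimension count finishes the proof.

The paper~\cite{HLZFG} also contains three classes of pseudo-planar binomials on $\F_{2^{3m}}$, obtained from determinants and a case analysis of minimal polynomials. Qu~\cite{Q} revisited them using a simpler, dual determinant. Bartoli and Timpanella~\cite{BT}, and for large $m$ Li, Li, Qu and Li~\cite{LLQL}, classified wider families by means of the Hasse--Weil and Lang--Weil bounds. We derive two of the classes from one identity, with no determinant, and treat the remaining class by a short application of Qu's method.

Section~\ref{sec:pre} fixes notation and recalls standard facts. Section~\ref{sec:bin} deals with the binomials. Section~\ref{sec:sch}, which does not depend on Section~\ref{sec:bin}, proves the main theorem and deduces the Fourier spectrum. Section~\ref{sec:end} contains closing remarks.

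\section{Preliminaries}\label{sec:pre}

\subsection{Group rings and association schemes}

Let $G$ be a finite abelian group, written additively, with character group $\widehat G$. We identify a subset of $G$ with the sum of its elements in $\CC[G]$. For $X\in\CC[G]$, let $X^{(-1)}$ be its image under $g\mapsto-g$. The map $X\mapsto(\chi(X))_{\chi\in\widehat G}$ is an algebra isomorphism from $\CC[G]$ onto $\CC^{\widehat G}$, and the coefficient of $0$ in $X$ is $|G|^{-1}\sum_\chi\chi(X)$.

A partition $\Sc_0=\{0\},\Sc_1,\dots,\Sc_d$ of $G$ is a \emph{Schur ring} if negation permutes its classes and their linear span is closed under multiplication. Equivalently, the relations $\{(x,y)\mid x-y\in\Sc_i\}$ form a $d$-class association scheme. Grouping the characters by their values on $\Sc_0,\dots,\Sc_d$ gives the \emph{dual} Schur ring $\E_0,\dots,\E_d$ on $\widehat G$. The first and second eigenmatrices are given by
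\begin{equation}\label{eq:PQ}
P_{ji}=\chi(\Sc_i)\quad(\chi\in\E_j),\qquad
Q_{ij}=\frac{|\E_j|}{|\Sc_i|}\,\overline{P_{ji}} .
\end{equation}
See \cite[Chapter II]{BI} for these facts. Empty classes are always discarded.

\subsection{Galois rings and relative difference sets}

Put $q=2^n$, $R=GR(4,n)$ and $Z=\{2x\mid x\in R\}$. Additively $R\cong\ZZ_4^n$, so $Z$ is both the kernel and the image of doubling, and $|Z|=q$. Every element of $R$ is uniquely $a+2b$ with $a,b$ in the Teichm\"uller system $T$. With the addition $x\oplus y=x+y+2\sqrt{xy}$, the set $T$ is a field, which we identify with $\F_q$; see~\cite{HKCSS,SZ}.

For a pseudo-planar function $f$, let
$$D_f=\{x+2\sqrt{f(x)}\mid x\in T\}.$$
If $x=y\oplus\epsilon$, the difference of the elements indexed by $x$ and $y$ equals
$$\epsilon+2\sqrt{f(y\oplus\epsilon)\oplus f(y)\oplus\epsilon y}.$$
For fixed $\epsilon\ne0$, this runs once through $\epsilon+Z$ as $y$ varies. So the differences of distinct elements of $D_f$ cover $R\setminus Z$ exactly once and avoid $Z$. In other words, $D_f$ is a $(q,q,q,1)$ \emph{relative difference set} with respect to $Z$ \cite[Theorem 2.1]{SZ}.

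Adding a constant to $f$ translates $D_f$, and we normalize $f(0)=0$, so that $0\in D_f$. This normalization is implicit in~\cite{HLZFG}: without it the classes defined in Section~\ref{sec:sch} would overlap.

\section{Pseudo-planar binomials}\label{sec:bin}

Let $t=2^m$, and let $\Tr$ and $\N$ be the trace and norm from $\F_{t^3}$ to $\F_t$. Subscripts in this section are read modulo $3$. For each function $f$ below, the product
$$x*y=f(x+y)+f(x)+f(y)+xy$$
is $\F_t$-bilinear. Thus $f$ is pseudo-planar if and only if $x*y\ne0$ for all nonzero $x,y$.

We begin with the class of \cite[Proposition 3.2]{HLZFG}. The criterion given there, for even $m$, is that a certain determinant never vanishes.\footnote{In the printed expansion of this determinant, the last summand $\epsilon$ should read $\N(\epsilon)$.} We use Qu's dual determinant and his passage to characteristic polynomials \cite[Section III]{Q} to obtain the criterion in closed form. All pseudo-planar binomials with these exponents are described in~\cite{BT}.

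\begin{proposition}
For $a\in\F_{t^3}^*$, the function $f(x)=a^{t^2+1}x^{t^2+1}+a^{-(t+1)}x^{t+1}$ is pseudo-planar on $\F_{t^3}$ if and only if $\N(a)$ has multiplicative order $3$.
\end{proposition}

\begin{proof}
The maps $x\mapsto x*y$ with $y\neq0$ are all surjective exactly when the forms $\Tr(\lambda(x*y))$ with $\lambda\ne0$ are all nondegenerate. Write $z_i=z^{t^i}$ for $z\in\F_{t^3}$, and put $u=a^{t+1}$ and $\mu=\lambda/u+u\lambda^t$. Then
$$\Tr(\lambda(x*y))=\sum_i\lambda_ix_iy_i+\sum_i\mu_i(x_iy_{i+1}+x_{i+1}y_i).$$
In the coordinates $x_0,x_1,x_2$ this form has determinant
$$\N(\lambda)+\Tr(\lambda_2\mu^2)=\N(\lambda)\bigl(1+\Tr(v+v^{-1})\bigr),\qquad v=u^2\lambda^{t-1}.$$
As $\lambda$ varies, $v$ ranges over all elements of norm $\nu=\N(a)^4$. The conditions $\N(v)=\nu$ and $\Tr(v+v^{-1})=1$ say that the characteristic polynomial of $v$ over $\F_t$ is one of
$$g_s(X)=X^3+\nu X+\nu+sX(X+\nu),\qquad s\in\F_t.$$
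So $f$ is pseudo-planar if and only if no $g_s$ is irreducible or the cube of a linear polynomial over $\F_t$. Note that $g_s(\nu)=\nu(\nu^2+\nu+1)$.

If $\nu$ has order $3$, then each $g_s$ has the root $\nu$, and $g_s\ne(X+\nu)^3$ because $\nu^3\ne\nu$. Otherwise neither $0$ nor $\nu$ is a root of any $g_s$, while each of the other $t-2$ elements of $\F_t$ is a root of just one. Some $g_s$ then has no root in $\F_t$ and is irreducible. Finally, $\nu$ and $\N(a)$ have the same order.
\end{proof}

The next statement combines Propositions 3.6 and 3.8 of~\cite{HLZFG} with their converses. The field $\F_8$ also occurs in the original proof, and \cite{LLQL} factors the relevant determinant into linear forms. Here we factor the product $*$ itself.

\begin{proposition}\label{prop:bin}
On $\F_{t^3}$, the function $x^{t+1}+x^{t^2+t}$ is pseudo-planar if and only if $m\not\equiv2\pmod3$, and $x^{t^2+1}+x^{t^2+t}$ is pseudo-planar if and only if $m\not\equiv1\pmod3$.
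\end{proposition}

\begin{proof}
Take $r=t$ or $r=t^2$ respectively, and now write $x_i=x^{r^i}$. In both cases $f(x)=x_0x_1+x_1x_2$. Define $e$ modulo $3$ by $r\equiv4^e\pmod7$. The claim is that $f$ is pseudo-planar if and only if $e\ne1$.

Let $\tau\in\F_8\subseteq\F_{t^3}$ satisfy $\tau^3=\tau^2+1$, and put $c_i=\tau^{4^i}$ and $L(x)=\sum_ic_ix_i$. We have
$$(x*y)_i=x_iy_i+(x_iy_{i+1}+x_{i+1}y_i)+(x_{i+1}y_{i+2}+x_{i+2}y_{i+1}).$$
The conjugates of $\tau^5=\tau^2+\tau^4$ are the relations $c_ic_{i+1}=c_i^2+c_{i-1}^2$. Comparing coefficients therefore gives
\begin{equation}\label{eq:iso}
L(x)L(y)=\sum_ic_i^2\,(x*y)_i .
\end{equation}

Suppose $e\ne1$ and $L(x)=0$. Since $L(x)^{r^k}=\sum_jc_{j+(e-1)k}\,x_j$, the sum $\sum_jc_{j+k}x_j$ vanishes for every $k$. The $c_k$ are the roots of $X^3+X^2+1$, so $\sum_kc_k^2=1$ and $\sum_kc_kc_{k+1}=0$. Hence
$$x=\sum_kc_k\sum_jc_{j+k}x_j=0.$$
Thus $L$ is injective, and \eqref{eq:iso} shows that $x*y=0$ forces $x=0$ or $y=0$.

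If $e=1$, then \eqref{eq:iso} reads $\Tr(\tau x)\Tr(\tau y)=\Tr(\tau^2(x*y))$. For a nonzero $y$ with $\Tr(\tau y)=0$, the map $x\mapsto x*y$ is not surjective.
\end{proof}

\section{Association schemes from pseudo-planar functions}\label{sec:sch}

Let $D=D_f$, where $f$ is pseudo-planar on $\F_q$ and $f(0)=0$. We use only that $D$ is a $(q,q,q,1)$ relative difference set containing $0$. In particular, $D$ contains exactly one element of each coset of $Z$. Following~\cite{BD,HLZFG}, put
$$\Sc_0=\{0\},\qquad \Sc_1=D\setminus\{0\},\qquad \Sc_2=\Sc_1^{(-1)},\qquad \Sc_3=Z\setminus\{0\}.$$
These sets are disjoint, because $x$ and $-x$ are distinct elements of the same coset whenever $x\notin Z$. Among the other elements of $R$, let $\Sc_4$ consist of those that are sums of two elements of $D$, and let $\Sc_5$ consist of the rest.

The character values of $D$ are known~\cite{SZ}, and we recall the argument. From $DD^{(-1)}=q\Sc_0+R-Z$ we get $|\chi(D)|^2=q+\chi(R)-\chi(Z)$. So $\chi(D)=0$ if $\chi$ is nonprincipal but trivial on $Z$. If $\chi$ is nontrivial on $Z$, then $\chi(D)$ is a Gaussian integer of norm $2^n$, hence a unit multiple of $(1+\ii)^n$, where $\ii=\sqrt{-1}$. The four possibilities are
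$$(w_2,w_3,w_4,w_5)=\begin{cases}
\sqrt{q/2}\;(1+\ii,\ 1-\ii,\ -1+\ii,\ -1-\ii)&\text{for odd }n,\\[2pt]
\sqrt q\;(1,\ -1,\ \ii,\ -\ii)&\text{for even }n.
\end{cases}$$
Set $w_0=q$ and $w_1=0$, and partition $\widehat R$ into the classes
$$\E_j=\{\chi\in\widehat R\mid\chi(D)=w_j\},\qquad 0\le j\le5.$$

The key object is the set
$$U=\{x+y\mid x,y\in D,\ x\ne y\}.$$
It contains $\Sc_1$ because $0\in D$, and it avoids $Z$ because $x+y\equiv x-y\pmod Z$.

\begin{lemma}\label{lem:key}
In the group ring, $D^2=Z+2U$. Moreover, $U^{(-1)}=U$ if $n$ is even, and $U+U^{(-1)}=R-Z$ if $n$ is odd.
\end{lemma}

\begin{proof}
The sums $x+x$ with $x\in D$ run once through $Z$. If $x+y=x'+y'$ with $x,y,x',y'\in D$ and $x\ne x'$, then $x-x'=y'-y\ne0$, so $x=y'$ and $x'=y$. Thus a sum determines its pair of summands, and $D^2=Z+2U$. Applying characters gives
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
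 &\chi\in\E_0&\chi\in\E_1&\chi\in\E_j\ (j\ge2)\\ \hline
\chi(R-Z)&q^2-q&-q&0\\
\chi(U)&(q^2-q)/2&-q/2&w_j^2/2
\end{array}
\end{equation}
For even $n$, each $w_j^2$ is real. Then every $\chi(U)$ is real, so $U^{(-1)}=U$. For odd $n$, each $w_j^2$ with $j\ge2$ is purely imaginary. Then $\chi(U)+\overline{\chi(U)}=\chi(R-Z)$ for every $\chi$, so $U+U^{(-1)}=R-Z$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{HLZFG}}]\label{thm:main}
The partition $\{\Sc_i\}_{i=0}^5$ is a Schur ring on $R$ with dual $\{\E_j\}_{j=0}^5$. For $n\ge3$ it gives a $5$-class association scheme. The first eigenmatrix is
$$P=\begin{bmatrix}
1&q-1&q-1&q-1&\frac12(q-1)(q-2)&\frac12(q-1)(q-2)\\[3pt]
1&-1&-1&q-1&1-\frac12q&1-\frac12q\\[3pt]
1&w_j-1&\overline{w}_j-1&-1&\frac12w_j^2-w_j+1&\frac12\overline{w}_j^2-\overline{w}_j+1
\end{bmatrix}$$
for odd $n$, and
$$P=\begin{bmatrix}
1&q-1&q-1&q-1&\frac12(q-1)(q-4)&\frac12q(q-1)\\[3pt]
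1&-1&-1&q-1&2-\frac12q&-\frac12q\\[3pt]
1&w_j-1&\overline{w}_j-1&-1&\frac12w_j^2-w_j-\overline{w}_j+2&-\frac12w_j^2
\end{bmatrix}$$
for even $n$, where the last row stands for the four rows $j=2,3,4,5$. For $n=1$ and $n=2$ the scheme has $3$ and $4$ classes respectively, and the rows and columns of the empty classes are omitted.
\end{theorem}

\begin{proof}
Since $\Sc_1\subseteq U$, Lemma~\ref{lem:key} shows that $\Sc_2$ is disjoint from $U$ for odd $n$ and contained in $U$ for even $n$. Hence
$$\begin{array}{lll}
\Sc_4=U-\Sc_1,&\Sc_5=U^{(-1)}-\Sc_2&\text{for odd }n,\\[2pt]
\Sc_4=U-\Sc_1-\Sc_2,\quad&\Sc_5=R-Z-U\quad&\text{for even }n.
\end{array}$$
In both cases negation permutes the classes. By \eqref{eq:table}, the value $\chi(\Sc_i)$ for $\chi\in\E_j$ is the displayed entry $P_{ji}$. So every $\Sc_i$ lies in the algebra
$$\A=\{X\in\CC[R]\mid \chi\mapsto\chi(X)\text{ is constant on each }\E_j\},$$
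whose dimension is the number of nonempty $\E_j$.

The top row of $P$ lists the sizes $|\Sc_i|$. For $n\ge3$ all six are positive, and $\dim\A\le6$. For $n=2$ only $\Sc_4$ is empty, and for $n=1$ only $\Sc_4$ and $\Sc_5$ are. In these two cases $\chi(\Sc_4)=0$ for all $\chi$, so column $4$ of $P$ forces $\E_3=\emptyset$ and $\E_4=\E_5=\emptyset$ respectively. Thus $\dim\A$ never exceeds the number of nonempty $\Sc_i$.

Being disjoint, the nonempty $\Sc_i$ are linearly independent. They therefore form a basis of $\A$, and their span is closed under multiplication. The dual classes are the $\E_j$, since $\chi(\Sc_1)=w_j-1$ already distinguishes them.
\end{proof}

The multiset $\{\chi(D)\mid\chi\in\widehat R\}$ is called the \emph{Fourier spectrum} of $f$ in~\cite{HLZFG}. Its multiplicities were not needed above. We compute them now to obtain the second eigenmatrix.

\begin{corollary}\label{cor:spec}
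The value $w_j$ occurs $m_j=|\E_j|$ times in the Fourier spectrum, where
$$m_0=1,\qquad m_1=q-1,\qquad m_j=\tfrac14(q-1)(q+w_j+\overline{w}_j)\quad(2\le j\le5).$$
The second eigenmatrix has entries $Q_{ij}=m_j\overline{P_{ji}}/P_{0i}$.
\end{corollary}

\begin{proof}
Exactly $q$ characters are trivial on $Z$, which gives $m_0$ and $m_1$. The coefficient of $0$ in both $D$ and $D^2$ is $1$. Summing over the other $q^2-q$ characters, we therefore have $\sum\chi(D)=q^2-q$ and $\sum\chi(D)^2=0$. For such a character and $j\ge2$, the ratio $\rho=\chi(D)/w_j$ is a fourth root of unity. So $(1+\rho+\overline\rho+\rho^2)/4$ is the indicator function of $\E_j$, and
$$m_j=\tfrac14(q^2-q)\bigl(1+1/w_j+1/\overline{w}_j\bigr).$$
This is the stated value because $w_j\overline{w}_j=q$. The formula for $Q$ is \eqref{eq:PQ}.
\end{proof}

\begin{remark}
Substituting $q=2b^2$ for odd $n$ and $q=4b^2$ for even $n$ in Theorem~\ref{thm:main} and Corollary~\ref{cor:spec} gives the eigenmatrices and frequency tables as printed in~\cite{HLZFG}, with the same order of rows and columns.
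\end{remark}

\begin{remark}
Parts of Lemma~\ref{lem:key} have precedents. The identity $D^2=Z+2U$ is the familiar uniqueness of sums in a difference set with $\lambda=1$. It appears in \cite[Theorem 1]{BD} for $f=0$, and in \cite[Lemma 4.2]{HLZFG} with a counting proof. For odd $n\ge3$, the disjointness of $U$ and $U^{(-1)}$ is implicit in the fact that the associated Preparata-like code has minimum Lee distance $6$; see~\cite{HKCSS} for $f=0$ and~\cite{SZ} in general. The dimension count is the standard argument behind the Bannai--Muzychuk criterion~\cite{Ban}. The simplification here comes from reading off the symmetry of $U$ from the squares $w_j^2$, and using it to locate $\Sc_2$.
\end{remark}

\section{Concluding remarks}\label{sec:end}

The proof of Theorem~\ref{thm:main} uses no multiplication in $R$, and it explains why the scheme depends on the parity of $n$. The classes $\Sc_4$ and $\Sc_5$ are each symmetric when $(1+\ii)^{2n}$ is real, and negation exchanges them when it is imaginary.

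Identity \eqref{eq:iso} also gives more than pseudo-planarity. When $L$ is bijective, it is an explicit isotopism between $(\F_{t^3},+,*)$ and the field $\F_{t^3}$. The semifield planes of the pseudo-planar binomials in Proposition~\ref{prop:bin} are therefore Desarguesian. The equivalence question for larger families is discussed in~\cite{Q,LLQL}.

\end{document}
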